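# Lagrangian loci in Siegel space: a quartic condition and syzygies of cubics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang determined which germs of submanifolds of the Siegel space $\mathcal H_2$ are period images of Lagrangian fibrations, and asked for such a characterization in $\mathcal H_n$. We give one for all germs in $\mathcal H_3$. For every $n$, we give one for all germs of dimension at most 3 and for all germs whose Donagi–Markman cubic is smooth. The only condition beyond the cubic condition is that the second fundamental form comes from a quartic. For a general cubic in $k$ variables, this extra condition is automatic exactly when $k\neq3,4$. For arbitrary singular cubics, no pointwise condition on jets of bounded order works for all $n$.

## 1. Introduction

Everything is holomorphic. Put $V=\mathbb C^n$, regard $\mathrm{Sym}^dV^*$ as the space of symmetric $d$-linear forms, and regard the Siegel space $\mathcal H_n$ as an open subset of $\mathrm{Sym}^2V^*$. Let $(S,s)\subset\mathcal H_n$ be a germ of a submanifold of dimension $k\ge1$, represented by a small ball.

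Following Hwang [Hw1], $S$ is a *Lagrangian locus* if there is a submersion $B\to S$ with $\dim B=n$ such that the pulled-back universal abelian variety has a symplectic form for which the fibres and the zero section are Lagrangian.

### Known results

Donagi and Markman [DM, Theorem 2 and Remark (2) after it] proved the following.

> **(DM)** $S$ is a Lagrangian locus if and only if there is a germ of a function $F$ on $V$ whose Hessian map $\operatorname{Hess}F$ is a submersion onto $S$.

Hwang [Hw1, Question 1.2] asked how to recognize this property from the geometry of $S\subset\mathcal H_n$. He answered the question for $n=2$: every surface germ is a Lagrangian locus, and a curve germ is one exactly when it is null. So for $n=2$ the infinitesimal cubic condition of [DM, Theorem 1] is sufficient. He asked whether this persists for $n>2$, and guessed that further conditions appear. I know of no earlier answer for any $n>2$.

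### The two conditions

For $f\in\mathrm{Sym}^3V^*$ write $f(v)=f(v,\cdot,\cdot)$, and put
$$J(f)=\{f(v):v\in V\},\qquad K(f)=\{v:f(v)=0\}.$$
Call $f$ *nondegenerate* if $K(f)=0$. In terms of $S$, the infinitesimal cubic condition reads:

> **(C)** There is a holomorphic map $f:S\to\mathrm{Sym}^3V^*$ with $T_yS=J(f_y)$ for all $y\in S$.

Let $\mathrm{II}_y:\mathrm{Sym}^2T_yS\to\mathrm{Sym}^2V^*/T_yS$ be the second fundamental form of $S$ in the vector space $\mathrm{Sym}^2V^*$. We introduce the *quartic condition* at $y$:

> **(Q)** There are $c\in\mathrm{Sym}^3V^*$ and $g\in\mathrm{Sym}^4V^*$ such that $J(c)=T_yS$ and
> $$\mathrm{II}_y(c(u),c(v))=g(u,v,\cdot,\cdot)\bmod T_yS\qquad\text{for all }u,v\in V.$$

Both conditions are necessary. In (DM), take the third and fourth derivatives of $F$ along a section of $\operatorname{Hess}F$.

### New results

**Theorem A.** *Let $n$ be arbitrary. Assume that either*

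*(a) $k\le3$, or*

*(b) the common zero set in $V$ of the quadrics in $T_sS$ is a linear subspace of codimension $k$.*

*Then $S$ is a Lagrangian locus if and only if it satisfies (C) and satisfies (Q) at every point.*

Case (a) settles Hwang's question for $n=3$; Corollary 5.2 gives the explicit list. For $k=n$, hypothesis (b) says that the $n$ tangent quadrics have no common zero in $\mathbb P^{n-1}$. This is a dense open condition on $T_sS$.

Under (C), the cubic $f_y$ descends to a nondegenerate cubic on the $k$-dimensional space $V/K(f_y)$. Properties of $f_y$ always refer to this cubic. In particular, (b) says that $f_s$ is smooth.

The *centre* of a nondegenerate cubic $f$ on a space $U$ is the commutative algebra
$$A(f)=\{a\in\operatorname{End}U: f(au,v,w)=f(u,av,w)\text{ for all }u,v,w\},$$
introduced by Harrison [Ha]. We use three properties of $f$.

- $f$ is *central* if $A(f)=\mathbb C$.
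- $f$ is *Frobenius* if $U$ is a cyclic $A(f)$-module.
- For $\dim U\ge3$, $f$ has *property $N_2$* if its apolar ideal $f^\perp\subset\mathrm{Sym}\,U$ is generated by quadrics whose syzygies are generated by linear ones.

**Theorem B.** *Suppose that $S$ satisfies (C). Then $S$ is a Lagrangian locus in each of the following cases.*

1. *$f_s$ has property $N_2$. For every $k\ge5$, this holds on a nonempty Zariski open set of cubics in $k$ variables.*
2. *Every $f_y$ is Frobenius. This always holds if $k\le2$.*
3. *$f_s$ is central and the subspace $K(f_y)\subset V$ is not constant.*

Hwang's theorem is the case $n=2$ of (2); see Corollary 5.1.

**Theorem C.** *For all $3\le k\le n$ there is a $k$-dimensional germ in $\mathcal H_n$ that satisfies (C) with $f_s$ smooth and is not a Lagrangian locus. For $k=3,4$, the cubic $f_s$ can be prescribed arbitrarily in a nonempty Zariski open set of cubics in $k$ variables.*

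Thus further conditions do appear for every $n\ge3$, as Hwang guessed. For germs with a general cubic, however, they appear only in dimensions 3 and 4.

The last theorem shows that the hypotheses of Theorem A cannot simply be dropped, even if one adds conditions of higher order.

**Theorem D.** *For every $r\ge2$ there are $n$ and an $n$-dimensional submanifold $S\subset\mathcal H_n$ with the following properties. It satisfies (C) and (Q), and at every point it has contact of order at least $r$ with an $n$-dimensional Lagrangian locus. No germ of $S$ is a Lagrangian locus.*

As in [Hw1], we look for an affine structure compatible with the cubics. For $k\ge3$ this is an overdetermined linear system, and its symbol is $A(f)$. We show that (Q) kills its first obstruction and that, in the cases above, there are no further obstructions. When $k=n$ and $f$ is central, the last step is the criterion for a coframe to be conformally closed used in [Hw2].

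## 2. Algebra of cubics

In this section $f$ is a nondegenerate cubic on a space $U$ of dimension $k$. We first recall some standard facts from [Ha].

For $a,b\in A(f)$ we have
$$f(abu,v,w)=f(bu,av,w)=f(u,av,bw)=f(au,v,bw)=f(bau,v,w).$$
Hence $ab=ba$, and it follows that $ab\in A(f)$. Decompositions of $1$ into orthogonal idempotents $\pi_i\in A(f)$ correspond to decompositions $U=\bigoplus U_i$, $f=\bigoplus f^i$, where $f^i$ is a cubic on $U_i$. In that case $A(f)=\prod A(f^i)$.

If $f$ is Frobenius, a cyclic vector identifies $U$ with $A=A(f)$. Then $f(a,b,c)=\ell(abc)$ for a functional $\ell$ whose pairing $\ell(ab)$ is nondegenerate. Conversely, every cubic of this form on a commutative unital algebra is Frobenius. Direct sums of Frobenius cubics are Frobenius.

**Lemma 2.1.** *(i) If $f$ is smooth, then $A(f)$ is reduced.*

*(ii) If $k\le2$, then $f$ is Frobenius.*

*(iii) If $k=3$, then either $f$ is central, or $f$ is Frobenius and equivalent to one of*
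$$x_1^3+x_2^3+x_3^3,\qquad x_1^2x_3+x_2^3,\qquad x_1^2x_3+x_1x_2^2.\tag{2.1}$$

*Proof.* (i) If $a\in A(f)$ and $a^2=0$, then $f(au,au,\cdot)=f(a^2u,u,\cdot)=0$. Smoothness gives $au=0$ for all $u$.

(ii) The normal forms $x_1^3$, $x_1^3+x_2^3$ and $x_1^2x_2$ come from the algebras $\mathbb C$, $\mathbb C^2$ and $\mathbb C[t]/(t^2)$.

(iii) If $A(f)\ne\mathbb C$, it contains a nontrivial idempotent or a nonzero element of square zero. In the first case $f$ is a direct sum, and (ii) gives one of the first two forms.

In the second case the element has rank one. Write it as $u\mapsto x_1(u)e$ with $x_1(e)=0$. The defining identity of $A(f)$ shows that $f(e)$ is a multiple of $x_1^2$, and this multiple is nonzero. So $f=x_1^2x_3+h(x_1,x_2)$ in suitable coordinates.

If $x_2^3$ occurs in $h$, a change of $x_2$ and $x_3$ gives the second form. Otherwise nondegeneracy gives the third form, which comes from $\mathbb C[t]/(t^3)$. ∎

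Define
$$\mathcal Z(f)=\Big\{\tau\in\Lambda^2U^*\otimes U:\ \sum_{\text{cyclic in }u,v,w}f(\tau(u,v),w,\cdot)=0\Big\}.$$
Let $\mathcal B(f)=U^*\wedge A(f)$ be the span of the maps $(u,v)\mapsto\lambda(u)av-\lambda(v)au$, where $\lambda\in U^*$ and $a\in A(f)$. Then $\mathcal B(f)\subset\mathcal Z(f)$.

**Lemma 2.2.** *(i) If $f$ is Frobenius, then $\mathcal Z(f)=\mathcal B(f)$.*

*(ii) Let $f=\bigoplus f^i$ and $\tau\in\mathcal Z(f)$, and put $\tau^{[i]}=\pi_i\tau|_{\Lambda^2U_i}$. Then $\tau^{[i]}\in\mathcal Z(f^i)$. Moreover, $\tau\in\mathcal B(f)$ if and only if $\tau^{[i]}\in\mathcal B(f^i)$ for all $i$.*

*Proof.* (i) Identify $U$ with $A$. The condition on $\tau$ becomes $w\tau(u,v)+u\tau(v,w)+v\tau(w,u)=0$. Setting $w=1$ gives $\tau(u,v)=\tau(u,1)v-\tau(v,1)u$, so $\tau\in\mathcal B(f)$.

(ii) The $U_i^*$-component of the condition on $\tau$ is
$$\sum_{\rm cyclic}f^i(\pi_i\tau(u,v),\pi_iw,\cdot)=0.$$
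Put $U_i'=\ker\pi_i$ and specialize the arguments.

- Taking $u,v,w\in U_i$ gives $\tau^{[i]}\in\mathcal Z(f^i)$.
- Taking $u,v\in U_i'$ and $w\in U_i$ gives $\pi_i\tau(u,v)=0$.
- Taking $u\in U_i'$ and $v,w\in U_i$ gives $\pi_i\tau(u,\cdot)|_{U_i}\in A(f^i)$.

Hence $\tau-\sum_i\tau^{[i]}\in\mathcal B(f)$, which proves "if". The converse follows from $(\lambda\wedge a)^{[i]}=\lambda|_{U_i}\wedge a|_{U_i}$. ∎

**Lemma 2.3.** *Let $k\ge3$. Then $f$ has property $N_2$ if and only if $f$ is central and $\mathcal Z(f)=\mathcal B(f)$. This condition is Zariski open, and it is satisfied by some cubic for each $k\ge5$.*

*Proof.* The algebra $R=\mathrm{Sym}\,U/f^\perp$ is Artinian Gorenstein, with graded pieces $\mathbb C,U,U^*,\mathbb C$. The product $R_1\times R_1\to R_2$ is $(u,v)\mapsto f(u,v,\cdot)$.

Put $\beta_{ij}=\dim\operatorname{Tor}^{\mathrm{Sym}\,U}_i(R,\mathbb C)_j$. The minimal resolution is self-dual, so $\beta_{ij}=\beta_{k-i,k+3-j}$. In particular $\beta_{ij}=0$ when $i<k$ and $j\ge i+3$. So $N_2$ means $\beta_{1,3}=\beta_{2,4}=0$.

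Compute Tor with the Koszul complex and identify $\Lambda^{k-p}U$ with $\Lambda^pU^*$. Then $\beta_{p,p+2}=\beta_{k-p,k-p+1}$ is the dimension of the middle homology of
$$\Lambda^{p-1}U^*\otimes R_0\to\Lambda^pU^*\otimes R_1\to\Lambda^{p+1}U^*\otimes R_2.$$
The maps are multiplication by $\mathrm{id}\in U^*\otimes R_1$. For $p=1$ the homology is $A(f)/\mathbb C$. For $p=2$ it is $\mathcal Z(f)/(U^*\wedge\mathrm{id})$. This proves the equivalence, and openness follows by semicontinuity.

Let $k\ge5$. A general curve of genus $k+2\ge7$ has Clifford index at least 3. By the theorem of Schreyer and Voisin [S, V], the canonical ideal of a smooth curve of Clifford index at least 3 is generated by quadrics whose syzygies are generated by linear ones.

The canonical ring is Gorenstein. Its quotient by two general linear forms has the same Betti numbers and has Hilbert function $(1,k,k,1)$. By Macaulay's theorem this quotient is $\mathrm{Sym}\,U/f^\perp$ for a nondegenerate cubic $f$, which therefore has property $N_2$. ∎

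## 3. The linear system

Assume (C). Write $T=TS$, and let $P:S\to\mathrm{Sym}^2V^*\subset\operatorname{Hom}(V,V^*)$ be the inclusion.

The space $K_y=K(f_y)$ is the common kernel of the quadrics in $T_y$. These spaces form a subbundle $K\subset S\times V$ of rank $n-k$. Put $E=V/K$, and denote the projection to $E$ by a bar. There is a unique isomorphism
$$\theta:T\to E\qquad\text{with}\qquad dP=f(\theta).$$

Since $dP$ annihilates $K$, the $V^*$-valued form $dP\wedge\xi$ is defined for every $E$-valued form $\xi$. Put
$$\mathfrak g_y=\{\xi\in T_y^*\otimes E_y:dP\wedge\xi=0\},$$
$$\mathcal Z_y=\{\tau\in\Lambda^2T_y^*\otimes E_y:dP\wedge\tau=0\},\qquad\mathcal B_y=T_y^*\wedge\mathfrak g_y.$$
When $T_y$ is identified with $E_y$ by $\theta$, these spaces become $A(f_y)$, $\mathcal Z(f_y)$ and $\mathcal B(f_y)$. Their dimensions may jump.

Choose a splitting $\sigma:E\to S\times V$ and a frame $\kappa_\alpha$ of $K$. For $E$-valued forms put $\nabla\xi=\overline{d(\sigma\xi)}$. This is the exterior derivative of a connection on $E$. Since $dP\wedge\nabla\xi=-d(dP\wedge\xi)$, we have
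$$\nabla\xi\in\mathcal Z\quad\text{for every section }\xi\text{ of }\mathfrak g.\tag{3.1}$$

Differentiating $dP\,\kappa_\alpha=0$ gives $\overline{d\kappa_\alpha}\in\mathfrak g$. For any map $x:S\to V$, write $dx=\sigma\,\overline{dx}+\sum\eta^\alpha\kappa_\alpha$ with 1-forms $\eta^\alpha$. Differentiating this identity gives
$$\nabla(\overline{dx})=\sum\eta^\alpha\wedge\overline{d\kappa_\alpha}\in\mathcal B.\tag{3.2}$$
In particular, $\nabla\nabla\psi\in\mathcal B$ for every section $\psi$ of $E$.

**Lemma 3.1.** *Suppose that $\psi$ is a section of $E$ near $y$, that $\nabla\psi$ takes values in $\mathfrak g$, and that $(\nabla\psi)_y$ is invertible. Then $(S,y)$ is a Lagrangian locus.*

*Proof.* On $B=S\times\mathbb C^{n-k}$ define $x=\sigma\psi+\sum t^\alpha\kappa_\alpha:B\to V$. Its differential at $(y,0)$ is invertible, so $x$ is a coordinate system there. Moreover,
$$dP\wedge dx=-d(dP\,x)=-d(dP\,\psi)=dP\wedge\nabla\psi=0.$$
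Thus $\partial P_{ij}/\partial x^l$ is totally symmetric. By the Poincaré lemma, $P=\operatorname{Hess}F$ in these coordinates. Now apply (DM). ∎

Any cubic $c$ with $J(c)=T_y$ has $K(c)=K_y$. It therefore defines an invertible element $\xi^c\in\mathfrak g_y$ by $dP=c(\xi^c)$.

**Lemma 3.2.** *Suppose that (Q) holds at $y$ with the cubic $c$. If $\xi$ is a local section of $\mathfrak g$ with $\xi_y=\xi^c$, then $(\nabla\xi)_y\in\mathcal B_y$.*

*Proof.* Take coordinates $z^a$ on $S$. Write $P_a$ and $P_{al}$ for the partial derivatives of $P$, and put $\xi_a=\sigma\xi(\partial_a)$. Near $y$ we have
$$P_a\xi_b=P_b\xi_a.\tag{3.3}$$

At $y$ we have $P_a=c(\xi_a)$. By (Q), there are vectors $\gamma_{al}=\gamma_{la}\in V$ with $P_{al}=g(\xi_a,\xi_l,\cdot,\cdot)+c(\gamma_{al})$. Hence
$$P_{al}\xi_b=g(\xi_a,\xi_l,\xi_b,\cdot)+P_b\gamma_{al}.$$

Differentiate (3.3) with respect to $z^l$ at $y$. The terms containing $g$ cancel, leaving
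$$P_a(\partial_l\xi_b-\gamma_{bl})=P_b(\partial_l\xi_a-\gamma_{al}).$$
So $\zeta_l=\sum_b\overline{(\partial_l\xi_b-\gamma_{bl})}\,dz^b$ belongs to $\mathfrak g_y$. Since $\gamma$ is symmetric, $(\nabla\xi)_y=\sum_ldz^l\wedge\zeta_l\in\mathcal B_y$. ∎

## 4. The existence theorem

Call the family $f$ *tame* if there is a holomorphic decomposition
$$E=E_0\oplus E_1\oplus\dots\oplus E_N,\qquad f=f^0\oplus f^1\oplus\dots\oplus f^N,$$
with the following two properties.

- $f^0_y$ is Frobenius for every $y$.
- For $i\ge1$, the rank of $E_i$ is at least 3, and $f^i_y$ is central for all $y$ in a dense open set $S^\circ\subset S$.

We allow $E_0=0$ or $N=0$.

**Lemma 4.1.** *If $k\le3$, or if $A(f_s)$ is reduced, then $f$ is tame after shrinking $S$.*

*Proof.* Let $k\le3$. By Lemma 2.1, either every $f_y$ is Frobenius, or $k=3$ and some $f_y$ is central. In the latter case $f_y$ is central off a proper analytic subset. In both cases $f$ is tame.

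Now let $A(f_s)$ be reduced. Trivialize $E$, fix an operator norm, and write $A_y=A(f_y)$. After shrinking $S$, there is a constant $C$ with
$$\|a\|^2\le C\|a^2\|\qquad(y\in S,\ a\in A_y).$$
Otherwise a limit of elements of norm one would be a nonzero element of $A_s$ of square zero. So every $A_y$ is reduced, and hence spanned by its idempotents. These idempotents have norm at most $C$.

Distinct commuting idempotents are at distance at least 1, because their difference has an eigenvalue $\pm1$. By compactness we can shrink $S$ so that every idempotent of every $A_y$ is at distance less than $1/3$ from an idempotent $\epsilon$ of $A_s$. This $\epsilon$ is unique.

The analytic set $\{(y,e):e=e^2\in A_y\}$ is therefore a finite disjoint union of open and closed pieces $\Gamma_\epsilon$. Each piece maps properly and injectively to $S$, so its image is analytic by Remmert's theorem. If the image is all of $S$, then $\Gamma_\epsilon$ is the graph of a continuous map. That map is holomorphic because its graph is analytic.

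Let $S^\circ$ be the complement of the images that are not all of $S$. For $y\in S^\circ$, every idempotent of $A_y$ is the value of a holomorphic idempotent section over $S$. These sections form a finite Boolean algebra. Its atoms decompose $f$ into summands that are central on $S^\circ$. By Lemma 2.1(ii), no summand has rank 2. Collect the summands of rank 1 into $f^0$. ∎

We use Goldschmidt's existence theorem [G]; see also [BCG, Chapters IX and X].

> Let $\mathcal R_1\subset J^1E$ be a subbundle whose symbol $\mathfrak h\subset T^*\otimes E$ is a subbundle, and let $\mathcal R_2\subset J^2E$ be its prolongation. Put
> $$\mathfrak h^{(p)}=(\mathrm{Sym}^{p+1}T^*\otimes E)\cap(\mathrm{Sym}^pT^*\otimes\mathfrak h),\qquad\mathfrak h^{(-1)}=E.$$
> Suppose that $\mathfrak h^{(1)}$ has constant rank, that $\mathcal R_2\to\mathcal R_1$ is surjective, and that the Spencer sequences
> $$T^*\otimes\mathfrak h^{(p+1)}\to\Lambda^2T^*\otimes\mathfrak h^{(p)}\to\Lambda^3T^*\otimes\mathfrak h^{(p-1)}\tag{4.1}$$
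> are exact for all $p\ge0$. Then every element of $\mathcal R_1$ is the 1-jet of a local solution.

The theorem is usually stated for real-analytic systems. The holomorphic version follows by restricting to $\mathbb R^k\subset\mathbb C^k$ in a chart and extending the solution holomorphically.

**Theorem 4.2.** *Suppose that $S$ satisfies (C) with a tame family $f$. The following are equivalent.*

*(i) Some germ of $S$ is a Lagrangian locus.*

*(ii) (Q) holds on a nonempty open subset of $S$.*

*(iii) $\nabla\theta\in\mathcal B$ on a nonempty open subset of $S$.*

*(iv) Every germ of $S$ is a Lagrangian locus.*

*Proof.* We already know (iv)⇒(i)⇒(ii). Let $\pi_i:E\to E_i$ be the projections, and identify $T$ with $E$ by $\theta$ in pointwise computations. Put
$$\mathfrak h=\bigoplus_{i=0}^N\mathfrak h_i,\qquad\mathfrak h_0=A(f^0)\pi_0\theta,\qquad\mathfrak h_i=\mathbb C\,\pi_i\theta\quad(i\ge1).$$
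Since $\dim A(f^0_y)=\operatorname{rank}E_0$ for all $y$, this is a subbundle of $T^*\otimes E$. It contains $\theta$, it is contained in $\mathfrak g$, and it equals $\mathfrak g$ over $S^\circ$.

**Step 1: the symbol.** The prolongations of $\mathfrak h$ and the sequences (4.1) are the direct sums of those of the spaces $\mathfrak h_i\subset T^*\otimes E_i$.

Let $i\ge1$. A 1-form or 2-form $\beta$ with $\beta\wedge\pi_i=0$ is divisible by three independent 1-forms, so it vanishes. Hence $\mathfrak h_i^{(p)}=0$ for $p\ge1$, and (4.1) is exact for $\mathfrak h_i$.

For $i=0$, identify the fibre of $E_0$ with the algebra $A=A(f^0_y)$. An element $\phi\in\mathfrak h_0^{(p)}$ satisfies
$$\phi(u_0,\dots,u_p)=\phi(u_0,\dots,u_{p-1},1)\,\pi_0(u_p).$$
By symmetry, $\mathfrak h_0^{(p)}$ consists exactly of the maps $a\,\pi_0(u_0)\cdots\pi_0(u_p)$ with $a\in A$. So $\mathfrak h_0^{(p)}\cong A$ for all $p\ge-1$.

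The Spencer differential becomes $\beta\mapsto\pi_0\wedge\beta$ on $A$-valued forms. Contraction with the vector $1\in A$ satisfies
$$\iota_1(\pi_0\wedge\beta)+\pi_0\wedge\iota_1\beta=\beta.$$
So (4.1) is exact for $\mathfrak h_0$ too.

We have also shown that $\mathfrak h^{(1)}$ has constant rank. Hence $T^*\wedge\mathfrak h\cong(T^*\otimes\mathfrak h)/\mathfrak h^{(1)}$ is a subbundle of $\Lambda^2T^*\otimes E$.

**Step 2: the torsion.** By the Leibniz rule, $\xi\mapsto\nabla\xi$ induces a holomorphic bundle map
$$\mathsf t:\mathfrak h\to(\Lambda^2T^*\otimes E)/(T^*\wedge\mathfrak h).$$

*Claim. If $y\in S^\circ$ and $\mathsf t_y$ kills one invertible element of $\mathfrak h_y$, then $\mathsf t_y=0$.*

Let $\xi$ be a local section of $\mathfrak h$, and write $\pi_i\xi=a_i\pi_i\theta$ for $i\ge1$. Decomposing the connection into blocks gives
$$\pi_i\nabla\xi=\nabla^i(\pi_i\xi)+\sum_{j\ne i}\omega_{ij}\wedge\pi_j\xi.$$
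Here $\nabla^i$ is a connection on $E_i$, and $\omega_{ij}$ is a $\operatorname{Hom}(E_j,E_i)$-valued 1-form. For $j\ne i$, the form $\pi_j\xi$ vanishes on $E_i$. Hence, in the notation of Lemma 2.2,
$$(\nabla\xi)^{[i]}=a_i(\nabla\theta)^{[i]}+da_i|_{E_i}\wedge\mathrm{id}_{E_i}\qquad(i\ge1).$$

By (3.1) and both parts of Lemma 2.2, $\mathsf t_y(\xi_y)=0$ if and only if
$$a_i(y)(\nabla\theta)_y^{[i]}\in\mathcal B(f^i_y)\quad\text{for all }i\ge1.$$
If $\xi_y$ is invertible, all the $a_i(y)$ are nonzero. The claim follows.

Assume (ii). At a point $y\in S^\circ$ where (Q) holds, extend $\xi^c\in\mathfrak g_y=\mathfrak h_y$ to a local section of $\mathfrak h$. Lemma 3.2 and the claim give $\mathsf t_y=0$. This proves (iii).

Assume (iii). By the claim, $\mathsf t$ vanishes on a nonempty open set, and hence on all of $S$. That is,
$$\nabla\xi\in T^*\wedge\mathfrak h\quad\text{for every local section }\xi\text{ of }\mathfrak h.\tag{4.2}$$
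By (3.2) on $S^\circ$ and continuity, we also have
$$\nabla\nabla\psi\in T^*\wedge\mathfrak h\quad\text{for every local section }\psi\text{ of }E.\tag{4.3}$$

**Step 3: (iii) implies (iv).** Let $\mathcal R_1\subset J^1E$ be the system $\nabla\psi\in\mathfrak h$. Its symbol is $\mathfrak h$. We show that $\mathcal R_2\to\mathcal R_1$ is surjective.

Represent an element of $\mathcal R_1$ at $y$ by a section $\psi$. Choose a section $\xi$ of $\mathfrak h$ such that $\varepsilon=\nabla\psi-\xi$ vanishes at $y$. The derivative of $\varepsilon$ at $y$ lies in $T_y^*\otimes T_y^*\otimes E_y$. Its skew part is $(\nabla\nabla\psi-\nabla\xi)_y$, which lies in $T_y^*\wedge\mathfrak h_y$ by (4.2) and (4.3).

We remove the skew part by adding to $\xi$ a section of $\mathfrak h$ that vanishes at $y$. We then remove the symmetric part by adding to $\psi$ a section whose 1-jet at $y$ is zero. Now $\varepsilon$ has zero 1-jet at $y$, so $j^2_y\psi\in\mathcal R_2$.

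Goldschmidt's theorem therefore applies. At every $y\in S$ it gives a solution $\psi$ with $(\nabla\psi)_y=\theta_y$. Lemma 3.1 gives (iv). ∎

## 5. Proofs of Theorems A, B and C

**Proof of Theorem A.** Necessity was shown in §1. Conversely, assume (C) and (Q).

In case (b), the common zero set of $J(f_s)$ contains $K(f_s)$. Both are linear subspaces of codimension $k$, so they are equal. Hence $f_s$ is smooth, and $A(f_s)$ is reduced by Lemma 2.1.

In both cases Lemma 4.1 shows that $f$ is tame, and Theorem 4.2 applies. ∎

The same proof covers every singular cubic $f_s$ with reduced centre.

**Proof of Theorem B.** In case (1), Lemma 2.3 shows that near $s$ every $f_y$ is central and $\mathcal Z_y=\mathcal B_y$. It also gives the assertion for $k\ge5$. In case (2), $\mathcal Z_y=\mathcal B_y$ by Lemma 2.2, and Lemma 2.1 gives the assertion for $k\le2$. In both cases $f$ is tame, and (3.1) gives condition (iii) of Theorem 4.2.

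In case (3) we may assume $k\ge3$. Near $s$ every $f_y$ is central, so $f$ is tame and $\mathfrak g=\mathbb C\theta$. Since $K$ is not constant, there is an $\alpha$ with $\overline{d\kappa_\alpha}=h\theta$ and $h\not\equiv0$. By (3.2), $\nabla(h\theta)\in\mathcal B$. So $\nabla\theta\in\mathcal B$ wherever $h\ne0$, and Theorem 4.2 applies. ∎

**Corollary 5.1.** *Let $n$ be arbitrary and $k\le2$. Then $S$ is a Lagrangian locus if and only if, for every $y$, the common kernel of the quadrics in $T_yS$ has codimension $k$ in $V$.*

*Proof.* The kernel condition follows from (C). By Theorem B(2), it remains to show that it implies (C). The kernels form a bundle $K$, and $T\subset\mathrm{Sym}^2E^*$ for $E=V/K$. If $k=1$, take any nowhere zero section of $\mathrm{Sym}^3E^*$.

If $k=2$, then $T$ is the annihilator of a nowhere zero section $\delta$ of $\mathrm{Sym}^2E$. Contraction with $\delta$ is a surjection $\mathrm{Sym}^3E^*\to E^*$. Its kernel is a bundle, consisting of the cubics $c$ with $J(c)\subset T$.

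In suitable coordinates $\delta_s$ is $\partial_1\partial_2$ or $\partial_2^2$. So the kernel at $s$ contains the nondegenerate cubic $x_1^3+x_2^3$ or $x_1^2x_2$. Any local section through this cubic gives (C). ∎

For $n=2$ the kernel condition is vacuous for surfaces, and for curves it says that the curve is null. This is Hwang's theorem.

**Corollary 5.2.** *The Lagrangian loci of positive dimension in $\mathcal H_3$ are exactly the following.*

1. *Curves all of whose tangent lines are spanned by quadrics of rank one.*
2. *Surfaces each of whose tangent planes is a pencil of quadrics with a common nonzero kernel vector.*
3. *Threefolds satisfying (C) for which every $f_y$ is equivalent to a cubic in (2.1).*
4. *Threefolds satisfying (C) for which $d\theta=\lambda\wedge\theta$ for some 1-form $\lambda$.*

*Proof.* Curves and surfaces are covered by Corollary 5.1. For threefolds, $E=V$ and $\nabla=d$. If no $f_y$ is central, we are in case 3, and Theorem B(2) applies. Otherwise $f$ is tame with $\mathfrak h=\mathbb C\theta$. Then Theorem 4.2 and (4.2) show that $S$ is a Lagrangian locus exactly when $d\theta=\lambda\wedge\theta$. ∎

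**Proof of Theorem C.** Let $x_1,\dots,x_k\in V^*$ be independent, and put $x_0=x_1+\dots+x_k$. Fix $c_1,\dots,c_k\in\mathbb C^*$ and $s\in\mathcal H_n$. Let $S$ be parametrized near $z=0$ by
$$P(z)=s+\sum_{i=1}^kz_ix_i^2+h(z)x_0^2,\qquad h(z)=z_1z_2+\sum_{i=1}^k\frac{z_i}{c_i}.$$
Put $h_i=\partial h/\partial z_i$. The tangent space is spanned by the quadrics $x_i^2+h_ix_0^2$. So (C) holds with
$$f_z=x_0^3+\sum_{i=1}^kh_i^{-1}x_i^3,\qquad\theta^i:=x_i(\theta)=h_i\,dz_i.$$
The bundle $K$ is constant, so we may take $\nabla=d$.

We first show that every $f_z$ is central. Let $\xi\in\mathfrak g_z$ and put $\xi^i=x_i(\xi)$. The equation $dP\wedge\xi=0$ says
$$dz_i\wedge\xi^i=-dh\wedge\xi^0\qquad(i=1,\dots,k).$$
This common 2-form is divisible by $dz_1$, $dz_2$ and $dz_3$, so it is zero. Therefore $\xi^i=b_i\,dz_i$ with $\sum b_i\,dz_i\in\mathbb C\,dh$. This means $\xi\in\mathbb C\theta$.

If $S$ were a Lagrangian locus, Theorem 4.2 would give a point and a covector $\lambda$ with $d\theta^i=\lambda\wedge\theta^i$ for all $i$. Since $d\theta^3=0$, the covector $\lambda$ is a multiple of $dz_3$. This contradicts $d\theta^1=dz_2\wedge dz_1$.

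The cubic at $s$ is $x_0^3+\sum c_ix_i^3$. It is smooth when the $c_i$ are equal and large, because up to scale it is then close to the Fermat cubic.

Finally, for $k=3,4$ a general cubic is a sum of $k+1$ cubes of linear forms, any $k$ of which are independent. This is classical; for $k=4$ it is Sylvester's pentahedral theorem (see [D, Chapters 3 and 9]). Rescaling $k$ of the linear forms puts such a cubic in the form $x_0^3+\sum c_ix_i^3$. ∎

## 6. Proof of Theorem D

The construction uses a system of quadrics with a syzygy of high degree, namely the binomial edge ideal of a cycle.

Put $m=r+3$. Let $Y=\mathbb C^{2m+2}$, with coordinates $p_i,q_i$ for $i\in\mathbb Z/m$, together with $t_1,t_2$. Put
$$D_i=\partial_{p_i}\partial_{q_{i+1}}-\partial_{p_{i+1}}\partial_{q_i},\qquad\mu(q)=q_2q_3\cdots q_{m-1}.$$
Consider the system
$$D_1G=\dots=D_{m-1}G=0,\qquad D_mG=\rho.\tag{6.1}$$

**Lemma 6.1.** *The system (6.1) has no local solution for $\rho=\mu$. It has a polynomial solution whenever $\rho$ is a monomial properly dividing $\mu$.*

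*Proof.* The sum $\sum_i\big(\prod_{j\ne i,i+1}\partial_{q_j}\big)D_i$ telescopes to zero. Applied to a solution with $\rho=\mu$, it gives $1=0$.

Suppose that $\rho$ divides $\mu$ and omits $q_j$, where $2\le j\le m-1$. Put $H=q_1q_m\rho$ and $G=\sum_{j<i\le m}p_i\,\partial_{q_i}H$. For $1\le i<m$ with $i\ne j$, we have $D_iG=0$. Moreover,
$$D_jG=-\partial_{q_j}\partial_{q_{j+1}}H=0,\qquad D_mG=\partial_{q_1}\partial_{q_m}H=\rho.$$
So $G$ solves (6.1). ∎

Regard the $D_i$ as linear functionals on $\mathrm{Sym}^2Y^*$, so that $D_i(\operatorname{Hess}G)=D_iG$. They are linearly independent. Let $W$ be their common kernel. It contains $t_1Y^*$ and $t_2Y^*$, so the quadrics in $W$ have no common nonzero kernel vector.

Put $V=Y\oplus W$ and $n=\dim V$. For a polynomial map $M:Y\to\mathrm{Sym}^2Y^*$, define $P_M:V\to\mathrm{Sym}^2V^*$ by
$$P_M(y,w)\big((u,a),(v,b)\big)=(w+M(y))(u,v)+a(y,v)+b(y,u).$$
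The off-diagonal block determines $y$ linearly, so $P_M$ is an embedding. Its image $S_M$ depends only on $M$ modulo $W$. If $M=\operatorname{Hess}G$, then $P_M$ is the Hessian map of
$$F_G(y,w)=\tfrac12w(y,y)+G(y).$$

Choose $\nu\in\mathrm{Sym}^2Y^*$ with $D_m(\nu)=1$ and $D_i(\nu)=0$ for $i<m$. Take $M=\mu\nu$.

Let $S$ be the intersection of $\mathcal H_n$ with a translate of $S_M$ that meets it. A translation only adds a quadratic form to the function in (DM), so we ignore it from now on.

**Contact of order $r$.** Fix $y^0\in Y$, with $q$-coordinates $q^0$. The polynomial $\rho=\mu(q)-\mu(q-q^0)$ is a linear combination of proper divisors of $\mu$. By Lemma 6.1, the system (6.1) has a solution $G$ for this $\rho$, depending polynomially on $y^0$. Then
$$M-\operatorname{Hess}G\equiv\mu(q-q^0)\,\nu\pmod W.$$
The right side vanishes to order $m-2=r+1$ at $y^0$. So $S_M$ has the same $r$-jet as the Lagrangian locus $S_{\operatorname{Hess}G}$ at every point over $y^0$.

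Since $r\ge2$, this gives (Q). The third derivative of $F_G$ at $(y^0,w)$ is independent of $w$ and depends holomorphically on $y^0$. This gives (C).

**No germ is Lagrangian.** Suppose that some germ of $S_M$ is a Lagrangian locus. Inverting the Hessian map in (DM) gives a local biholomorphism $(\eta,\omega):S_M\to Y\oplus W$ with
$$dP_M\wedge(d\eta,d\omega)=0.\tag{6.2}$$
We use $(y,w)$ as coordinates on $S_M$.

Evaluate the $V^*$-valued equation (6.2) on $(0,b)$ with $b\in W$. For all tangent vectors $X,X'$ we obtain
$$b(dy(X),d\eta(X'))=b(dy(X'),d\eta(X)).$$
Taking $X'$ with $dy(X')=0$ shows that $\eta$ depends only on $y$. Its Jacobian $L\in\operatorname{End}Y$ satisfies $b(u,Lv)=b(v,Lu)$.

For $b=t_j\lambda$ with $\lambda\in Y^*$, this reads
$$t_j\wedge L^*\lambda+\lambda\wedge L^*t_j=0.$$
Taking $\lambda=t_j$ gives $L^*t_j=c_jt_j$ for a scalar $c_j$. It follows that $L^*\lambda-c_j\lambda\in\mathbb Ct_j$ for all $\lambda$. Taking $j=1$ and $\lambda=t_2$ gives $c_1=c_2=:c$. Then $L^*\lambda-c\lambda\in\mathbb Ct_1\cap\mathbb Ct_2=0$.

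So $d\eta=c\,dy$. Differentiating shows that $c$ is constant, and $c\neq0$ because $(\eta,\omega)$ is invertible. Rescale $(\eta,\omega)$ so that $c=1$.

Now restrict (6.2) to a slice $w=\text{const}$ and evaluate it on $(v,0)$. For $u,u',v\in Y$ we obtain
$$\partial_u(M-\omega)(u',v)=\partial_{u'}(M-\omega)(u,v).$$
Hence $M-\omega=\operatorname{Hess}G$ locally on the slice. Since $\omega$ takes values in $W$, the function $G$ solves (6.1) with $\rho=\mu$. This contradicts Lemma 6.1. ∎

## References

[BCG] R. Bryant, S.-S. Chern, R. Gardner, H. Goldschmidt, P. Griffiths, *Exterior Differential Systems*, MSRI Publications 18, Springer, 1991.

[D] I. Dolgachev, *Classical Algebraic Geometry: A Modern View*, Cambridge University Press, 2012.

[DM] R. Donagi, E. Markman, *Cubics, integrable systems, and Calabi–Yau threefolds*, Israel Math. Conf. Proc. 9 (1996), 199–221; arXiv:alg-geom/9408004.

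[G] H. Goldschmidt, *Existence theorems for analytic linear partial differential equations*, Ann. of Math. 86 (1967), 246–270.

[Ha] D. K. Harrison, *A Grothendieck ring of higher degree forms*, J. Algebra 35 (1975), 123–138.

[Hw1] J.-M. Hwang, *Lagrangian loci in moduli of abelian surfaces*, arXiv preprint, April 2024.

[Hw2] J.-M. Hwang, *Equivalence problem for minimal rational curves with isotrivial varieties of minimal rational tangents*, Ann. Sci. Éc. Norm. Supér. 43 (2010), 607–620; arXiv:0908.2010.

[S] F.-O. Schreyer, *A standard basis approach to syzygies of canonical curves*, J. Reine Angew. Math. 421 (1991), 83–123.

[V] C. Voisin, *Courbes tétragonales et cohomologie de Koszul*, J. Reine Angew. Math. 387 (1988), 111–121.
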